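# Optimal testing of superiority and non-inferiority with any number of correlated endpoints

Claude

*Autonomous unpublished manuscript*

**Abstract.** A treatment is often judged effective if it is non-inferior on every endpoint and superior on at least one. The first requirement ought to lighten the multiplicity adjustment for the second, but the saving depends on correlations that are seldom known. We determine the saving that can be guaranteed whatever the correlations and the number of endpoints. Compute unadjusted lower confidence limits, each in units of its non-inferiority margin. Once non-inferiority is shown, claim superiority on every endpoint whose limit is at least as far above zero as the worst limit is below zero. For normal data, this procedure strongly controls the family-wise error rate in finite samples under any unknown covariance matrix. It is uniformly most powerful among symmetric, monotone procedures based on these limits that lose no claim when an endpoint is duplicated. We also prove a quantitative version without the last restriction, and find the limiting worst-case critical value of the Tamhane–Logan test.

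## 1 Introduction

When a trial has several primary endpoints, two criteria for success are standard. If superiority is required on all of them, each can be tested at level α (Berger, 1982), and no monotone test does better (Lehmann, 1952; Laska and Meisner, 1989). If superiority on one suffices, a multiplicity adjustment is needed, and it grows without bound with the number of endpoints K. An intermediate criterion asks for superiority on at least one endpoint and non-inferiority on all. How much adjustment does this criterion need?

One approach tests the two requirements separately. Tamhane and Logan (2004) combine unadjusted non-inferiority tests with a Bonferroni test for superiority, and Perlman and Wu (2004) use a one-sided likelihood ratio test for the second part. These tests are valid in finite samples. They take no credit for the non-inferiority requirement, and their critical values diverge with K.

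A second approach takes this credit by using the joint distribution of the statistics, usually through the bootstrap (Bloch et al., 2001; Tamhane and Logan, 2004; Logan and Tamhane, 2008). When that distribution is estimated, error control is only approximate. The optimal monotone procedures of Heller et al. (2023) and Li and Dong (2026), for two hypotheses, take the joint distribution as known.

A third approach seeks inequalities that hold for all correlations. Röhmel et al. (2006) and Brannath et al. (2009) treat two endpoints. Ristl et al. (2016) treat two and three, in their fallback tests for co-primary endpoints. For general K, Wei (2026) bounds the size of the one-sided Simes test by 2eα. To our knowledge, it has remained open what credit can be guaranteed for all K and all correlations.

We answer this question. In §2 we set out the model and the class of procedures. In §3 we give the procedure and prove that it is valid and optimal. In §4 we show when it improves on Holm's procedure and when it does not. We conclude in §5.

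### 1.1 Motivating example: a trial with six outcome scales

Consider a hypothetical trial at one-sided level 0.025, with all margins equal to one standard error and with z-statistics

$$2.35,\quad 2.25,\quad 2.15,\quad 1.90,\quad 1.85,\quad 1.80 .$$

Non-inferiority is clear on all six scales. Yet three statistics fall short of 1.96, and none reaches the Bonferroni value 2.64. Neither Holm's (1979) nor Hommel's (1988) procedure makes a superiority claim.

The largest shortfall is 1.96 − 1.80 = 0.16. We will show that superiority may be claimed wherever the statistic is at least 1.96 + 0.16 = 2.12, so on three scales. The same threshold would apply with six hundred scales whose smallest statistic was 1.80.

## 2 The elements of the problem

Let $\theta_j$ be the treatment effect on endpoint $j$, with larger values better. We measure each endpoint in units of its non-inferiority margin, so that every margin equals 1.

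The estimates satisfy $\hat\theta\sim N_K(\theta,\Sigma)$. Here $\Sigma$ is any positive semidefinite matrix with positive diagonal entries $\sigma_j^2$. Independently, we observe a Wishart matrix $V$ with scale $\Sigma$ and $\nu\ge1$ degrees of freedom, and set $s_j^2=V_{jj}/\nu$. We allow $K>\nu$. The case $\nu=\infty$ means that $s_j=\sigma_j$ is known, while the correlations remain unknown.

Fix $0<\alpha<1/2$. Let $t$ be the upper α-quantile of Student's distribution with ν degrees of freedom. Write $\bar\Phi$ for the standard normal survival function, $z_\beta=\bar\Phi^{-1}(\beta)$ and $z=z_\alpha$. The unadjusted lower confidence limits are

$$L_j=\hat\theta_j-t s_j,\qquad j=1,\dots,K .$$

Thus $L=\theta+L^0$, where the law of $L^0$ does not depend on θ, and $P(L_j^0\ge0)=\alpha$.

### 2.1 The claims and the constraint

A procedure consists, for each K, of measurable 0–1 functions $N,D_1,\dots,D_K$ of $L$, with $D_i\le N$. The value $N=1$ claims non-inferiority on all endpoints, and $D_i=1$ claims superiority on endpoint $i$.

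An error occurs if $N=1$ while some $\theta_j\le-1$, or if $D_i=1$ while $\theta_i\le0$. We require strong control of the family-wise error rate (FWER):

$$P_{\theta,\Sigma}(\text{error})\le\alpha\qquad\text{for all }K,\ \theta,\ \Sigma. \tag{2.1}$$

### 2.2 Restrictions on the decision rule

A procedure is *symmetric* if permuting the endpoints permutes the $D_i$ and leaves $N$ unchanged. It is *monotone* if $N$ and every $D_i$ are nondecreasing in each coordinate.

It is *stable under duplication* if every claim made at $x\in\mathbb R^K$ is also made at $(x,x_j)\in\mathbb R^{K+1}$, for each $j$. Listing an endpoint twice adds no information and no new way of being wrong, so it should not cost a claim. This restriction expresses the wish for an adjustment that does not depend on how many endpoints are listed. Holm's procedure does not satisfy it.

### 2.3 Formulation as an optimization problem

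We seek the most powerful symmetric, monotone procedure that is stable under duplication and satisfies (2.1). No particular power criterion has to be chosen. One procedure in this class makes every claim that any other makes, at every sample point.

## 3 The optimal procedure

In §3.1 we define the procedure and prove error control, and in §3.2 we prove optimality. In §3.3 we drop stability under duplication, and in §3.4 we relate the results to existing tests.

### 3.1 Strong FWER control

The procedure has two steps.

1. Claim non-inferiority if all lower limits are at least −1. Otherwise stop.
2. Claim superiority on each endpoint whose lower limit, added to the smallest lower limit, is nonnegative.

In symbols,

$$N^*(L)=\mathbb I\{\min_jL_j\ge-1\},\qquad D_i^*(L)=N^*(L)\,\mathbb I\{L_i+\min_jL_j\ge0\}. \tag{3.1}$$

Note that $D_i^*=1$ implies $L_i\ge0$.

**Theorem 3.1.** *For every $1\le\nu\le\infty$, procedure (3.1) satisfies (2.1).*

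*Proof.* We use the following lemma, proved in Appendix A. It is an application of the classical concentration of a Lipschitz function about its median.

**Lemma 3.1.** *For every nonempty set $S$ of endpoints and every Σ,*

$$P\Big(\max_{j\in S}L_j^0+\min_{j\in S}L_j^0\ge0\Big)\le\alpha .$$

Suppose first that $\theta_j\le-1$ for some $j$. Every claim requires $L_j\ge-1$, and hence $L_j^0\ge0$. This event has probability α.

Otherwise a claim of non-inferiority is correct, and errors can involve only $S=\{j:\theta_j\le0\}$, which we may assume is nonempty. If $D_i^*=1$ for some $i\in S$, then

$$0\le L_i+\min_jL_j\le\max_{j\in S}L_j+\min_{j\in S}L_j\le\max_{j\in S}L_j^0+\min_{j\in S}L_j^0 .$$

Lemma 3.1 completes the proof. ∎

### 3.2 Optimality

Procedure (3.1) is evidently symmetric, monotone and stable under duplication.

**Theorem 3.2.** *Let $1\le\nu\le\infty$. If a procedure is symmetric, monotone and stable under duplication, and satisfies (2.1), then*

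$$N(x)\le N^*(x)\quad\text{and}\quad D_i(x)\le D_i^*(x)\qquad\text{for all }K,\ i\text{ and }x\in\mathbb R^K .$$

*This remains true if error control is required only for matrices Σ with equal variances and a common nonnegative correlation. For $\nu=\infty$, the common variance may also be fixed in advance.*

In the last case $L$ is a one-to-one function of $\hat\theta$, so basing the procedure on $L$ is no restriction.

The proof needs two lemmas. The first turns a single claim into a probability constraint. It extends an argument of Heller et al. (2023), who combine monotonicity with an arbitrarily strong alternative to bound the p-values that can be rejected.

**Lemma 3.2.** *Fix K and a law for $L^0$. Suppose a symmetric, monotone procedure has FWER at most α for all θ. If $D_i(x)=1$, and at least $m$ other coordinates of $x$ are at most $a$, then*

$$P\Big(\min_{j\le m+1}L_j^0\ge a,\ \max_{j\le m+1}L_j^0\ge x_i\Big)\le\alpha . \tag{3.2}$$

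*Proof.* Take $\theta_j=0$ for $j\le m+1$ and $\theta_j=M$ for the remaining $j$. Suppose that the event in (3.2) occurs, and that $L_j\ge\max_lx_l$ for all $j>m+1$. Choose $i^*\le m+1$ with $L_{i^*}\ge x_i$.

Permute $x$ so that $x_i$ is in position $i^*$ and $m$ coordinates not exceeding $a$ fill the rest of the first $m+1$ positions. The permuted vector is at most $L$ in every coordinate. Symmetry and monotonicity give $D_{i^*}(L)=1$, which is an error. Now let $M\to\infty$. ∎

The second lemma, proved in Appendix B, shows that many strongly correlated endpoints come close to the worst case. Let $\mu_n$ be the expected maximum of $n$ independent standard normal variables, so that $\mu_n\sim\sqrt{2\log n}$.

**Lemma 3.3.** *Let $a\le b$ and $c=(a+b)/2$.*

*(i) Suppose $n\ge2$ and $\epsilon=(b-a)/(2\mu_n)<1$. Standard normal variables $Z_1,\dots,Z_n$, jointly normal with common correlation $1-\epsilon^2$, satisfy*

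$$P(\min_jZ_j\ge a,\ \max_jZ_j\ge b)\ge\bar\Phi\!\left(\frac{\max(c,0)+\epsilon}{\sqrt{1-\epsilon^2}}\right).$$

*Consequently, if the left side is at most α, then $\max(c,0)\ge z-\epsilon-z\epsilon^2$.*

*(ii) Suppose $\nu<\infty$ and $c<0$. There are $n\ge2$ and an $n\times n$ matrix Σ, with equal variances and a common positive correlation, such that $P(\min_jL_j^0\ge a,\ \max_jL_j^0\ge b)>\alpha$.*

*Proof of Theorem 3.2.* Suppose $N(x)=1$ with $x_j<-1$. Take $\theta_j=-1$ and let the other effects tend to infinity. By monotonicity, the lower limit of the error probability is at least $P(L_j^0\ge x_j+1)$. This exceeds α, because $L_j^0$ has a positive density. Hence $N\le N^*$.

Since $D_i\le N$, it remains to rule out $D_i(x)=1$ with $a+b<0$, where $a=\min_jx_j$ and $b=x_i$. Duplicate a smallest coordinate $n-1$ times. The claim on endpoint $i$ survives, so Lemma 3.2 gives

$$P\Big(\min_{j\le n}L_j^0\ge a,\ \max_{j\le n}L_j^0\ge b\Big)\le\alpha \tag{3.3}$$

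for every $n\ge2$ and every common variance and correlation under which control is required. For finite ν this contradicts Lemma 3.3(ii).

For $\nu=\infty$ and common variance $\sigma^2$, write $L_j^0=\sigma(Z_j-z)$. Apply Lemma 3.3(i) with thresholds $z+a/\sigma$ and $z+b/\sigma$, and let $n\to\infty$. Then $\epsilon\to0$, and we obtain $\max\{z+(a+b)/(2\sigma),0\}\ge z$. As $z>0$, this contradicts $a+b<0$. ∎

### 3.3 Procedures that depend on the number of endpoints

For the rest of §3 and in §4, let $\nu=\infty$, with a common standard error σ. Put $X_j=\hat\theta_j/\sigma$, and let $\delta=1/\sigma$ be the margin in standard errors. Procedure (3.1) claims non-inferiority if $\min_jX_j\ge z-\delta$, and then claims superiority on endpoint $i$ if

$$X_i\ge2z-\min_jX_j . \tag{3.4}$$

A procedure designed for one fixed K can do little better on outcomes in which many statistics are low and the spread is moderate.

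**Theorem 3.3.** *Fix K, and let a symmetric, monotone procedure control the FWER at level α for all θ and every common nonnegative correlation. Suppose it claims superiority on endpoint $i$ at $X=x$, and that at least $m\ge1$ other coordinates are at most $a\le x_i$. If $\epsilon=(x_i-a)/(2\mu_{m+1})<1$, then*

$$\max\{(x_i+a)/2,\ 0\}\ge z-\epsilon-z\epsilon^2 .$$

*Proof.* Apply Lemma 3.2 with common correlation $1-\epsilon^2$, and then Lemma 3.3(i) with $n=m+1$. ∎

### 3.4 Relation to existing procedures

We note three connections.

*The Tamhane–Logan test.* This test declares success if $\min_jX_j\ge z-\delta$ and $\max_jX_j\ge d$. Let $d_K$ be the infimum of the values $d$ for which this event has probability at most α at $\theta=0$, for all correlation matrices. Bonferroni's inequality gives only $d_K\le z_{\alpha/K}$, a bound that diverges. In fact $d_K$ is bounded.

**Corollary 3.1.** *For all $K\ge2$, $d_K\le\min(z_{\alpha/K},\,z+\delta)$. If $\epsilon_K=\delta/\mu_K$ satisfies $\epsilon_K<1$ and $\epsilon_K+z\epsilon_K^2<z$, then*

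$$d_K\ge z+\delta-2\epsilon_K-2z\epsilon_K^2 .$$

*In particular, $d_K\to z+\delta$ as $K\to\infty$.*

*Proof.* With $d=z+\delta$, success implies $\max_jX_j+\min_jX_j\ge2z$. Lemma 3.1 then gives the upper bound.

Now let $d\le z+\delta$ be a valid constant. Taking all statistics identical shows that $d\ge z$. Apply Lemma 3.3(i) with $a=z-\delta$ and $b=d$, for which $\epsilon\le\epsilon_K$. It yields $\max\{(z-\delta+d)/2,0\}\ge z-\epsilon_K-z\epsilon_K^2>0$, and the lower bound follows. ∎

*Fallback tests for co-primary endpoints.* In the proof of Theorem 3.1, the bound on false superiority claims does not use the first step. Hence (3.4) alone controls the FWER for the K superiority hypotheses. It rejects all of them when all $X_j\ge z$, as the classical co-primary test does, and can reject some when that test fails. It is therefore a fallback test in the sense of Ristl et al. (2016), for any K, and it tolerates any number of near misses.

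*Closed testing with averages.* An average of standard normal variables has variance at most one. Comparing the average statistic in each intersection with $z$ thus gives another closed test that is valid for all correlations. It rejects hypothesis $i$ when $X_i-z$ is at least the *sum* of the shortfalls $\max(z-X_j,0)$. Rule (3.4) charges only the *largest* shortfall.

## 4 Numerical examples

Table 1 compares the procedure with the Bonferroni threshold, which is also the first step of Holm's procedure.

**Table 1.** Comparison at α = 0.025.

| K | 2 | 3 | 6 | 10 | 100 | 1000 |
|---|---|---|---|---|---|---|
| Bonferroni threshold $z_{\alpha/K}$ | 2.24 | 2.39 | 2.64 | 2.81 | 3.48 | 4.06 |
| Threshold (3.4) is lower if $\min_jX_j$ exceeds | 1.68 | 1.53 | 1.28 | 1.11 | 0.44 | −0.14 |
| $z+\delta$ is lower if δ is less than | 0.28 | 0.43 | 0.68 | 0.85 | 1.52 | 2.10 |

The procedure is suited to trials with consistent evidence across endpoints, with narrow margins, or with many strongly correlated endpoints. It does not dominate Holm's procedure. With $K=2$, $\delta=3$ and $X=(3,0)$, Holm's procedure claims superiority on the first endpoint, whereas (3.4) would need $X_1\ge3.92$.

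The difference in the other direction can be large. Let all statistics have mean Δ and common correlation $1-r^2/\mu_K^2$, with $0<r\le\delta$ fixed. As $K\to\infty$, the largest and smallest statistics converge jointly in law to $\Delta+W+r$ and $\Delta+W-r$, where $W$ is standard normal. The probability that (3.1) makes a superiority claim tends to $\Phi(\Delta-z)$, the power of a single unadjusted test. For Holm's procedure it tends to zero.

## 5 Discussion

The adjustment that suffices for all K and all covariance matrices has a simple form. An endpoint's surplus over the unadjusted threshold must cover the largest shortfall of any endpoint. Theorem 3.2 shows that, within the class of §2.2, nothing less will do, even if the correlations are known to be equal and positive.

Joint normality is essential. Appendix C shows that if only the marginal distributions are normal, a procedure in this class can claim superiority only when every endpoint is significant.

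Our optimality results have limits. For finite ν they concern procedures based on the confidence limits, rather than arbitrary functions of $(\hat\theta,V)$. For a small fixed K, a procedure that depends on K can make claims that (3.1) does not, and we have not found the exact value of $d_K$. The choice between (3.1) and Holm's procedure must be made before the data are seen, since Theorem 3.1 does not cover the union of their claims.

## Appendix A: Proof of Lemma 3.1

We use two isoperimetric inequalities; see also Ledoux (2001, Chapter 2).

* **Gaussian** (Borell, 1975; Sudakov and Tsirelson, 1978). If a closed set $\Omega\subset\mathbb R^d$ has standard Gaussian measure at least 1/2, then the points at distance greater than $u>0$ from Ω have measure at most $\bar\Phi(u)$.
* **Spherical** (Lévy; see Figiel et al., 1977). Let ω be the uniform probability on the unit sphere of $\mathbb R^{\nu+1}$, and let $e_0$ be the first coordinate vector. If Ω is closed, $\omega(\Omega)\ge1/2$ and $0<\psi<\pi/2$, then the points at angle greater than ψ from Ω have measure at most $\omega\{e:\langle e,e_0\rangle>\sin\psi\}$.

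Restrict attention to the endpoints in $S$, and put $h(x)=\max_jx_j+\min_jx_j$. This function is continuous, odd, nondecreasing and positively homogeneous.

Fix $0<t'<t$ and let $L'_j=\hat\theta_j-\theta_j-t's_j$. Almost surely $L'_j>L_j^0$ for all $j$, so $h(L^0)\ge0$ implies $h(L')>0$. It suffices to show that

$$P(h(L')>0)\le P(T_\nu>t'), \tag{A.1}$$

where $T_\nu$ has Student's distribution, and then to let $t'\uparrow t$.

*Known variances.* Write $\hat\theta-\theta=Ag$, where $g$ is standard normal and row $j$ of $A$ has norm $\sigma_j$. The closed set $\Omega=\{g:h(Ag)\le0\}$ has measure at least 1/2, because $h$ is odd.

If $|w|\le t'$, then $A(g+w)\ge L'$ in every coordinate. Thus $h(L')>0$ implies that $g$ is at distance greater than $t'$ from Ω. The Gaussian inequality gives (A.1).

*Unknown variances.* We use rotational invariance of the data matrix, as in Läuter (1996). Let $Y$ have $\nu+1$ independent $N(0,\Sigma)$ rows, and denote its columns by $y_j$. Put $\kappa'=t'/\sqrt\nu$, and for a unit vector $e$ define

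$$L'_j(e)=\langle e,y_j\rangle-\kappa'\,\big|y_j-\langle e,y_j\rangle e\big| .$$

The vector $L'(e_0)$ has the law of $L'$. By rotational invariance, so does $L'(e)$ for every $e$. Therefore

$$P(h(L')>0)=E\,\omega\{e:h(L'(e))>0\}.$$

Fix $Y$. The closed subset $\Omega=\{v:h(Y^\top v)\le0\}$ of the sphere has $\omega(\Omega)\ge1/2$, again because $h$ is odd. Let $\psi=\arctan\kappa'$.

A unit vector $v$ within angle ψ of $e$ is a positive multiple of $e+w$, for some $w\perp e$ with $|w|\le\kappa'$. By the Cauchy–Schwarz inequality, $\langle e+w,y_j\rangle\ge L'_j(e)$ for all $j$. So if $h(L'(e))>0$, monotonicity and homogeneity give $h(Y^\top v)>0$ for all such $v$. That is, $e$ is at angle greater than ψ from Ω.

By the spherical inequality, these points $e$ have measure at most

$$\omega\{e:\langle e,e_0\rangle>\sin\psi\}=P(T_\nu>\sqrt\nu\tan\psi)=P(T_\nu>t').$$

This proves (A.1). ∎

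## Appendix B: Proof of Lemma 3.3

*Part (i).* Write $Z_j=\sqrt{1-\epsilon^2}\,W+\epsilon\xi_j$, with $W,\xi_1,\dots,\xi_n$ independent standard normal. The variables $M=\max_j\xi_j$ and $M'=-\min_j\xi_j$ have the same law. Their mean is $\mu_n$, and their variance is at most one by the Gaussian Poincaré inequality.

Put $H=(M'-\mu_n)_++(\mu_n-M)_+$. Then $EH=E|M-\mu_n|\le1$. Since $a+\epsilon\mu_n=c=b-\epsilon\mu_n$, the event in question occurs whenever

$$\sqrt{1-\epsilon^2}\,W\ge\max(c,0)+\epsilon H .$$

Condition on $H$, and apply Jensen's inequality to $\bar\Phi$, which is convex and decreasing on $[0,\infty)$. This gives the stated bound. If that bound is at most α, then $\max(c,0)\ge z\sqrt{1-\epsilon^2}-\epsilon\ge z-z\epsilon^2-\epsilon$.

*Part (ii).* Increasing $b$ slightly only shrinks the event, so we may assume that $r=(b-a)/2>0$. For $y=(y^0,y^\perp)\in\mathbb R\times\mathbb R^\nu$ define

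$$\ell(y)=y^0-\kappa|y^\perp|,\qquad\kappa=t/\sqrt\nu .$$

This function has Lipschitz constant $\lambda=\sqrt{1+\kappa^2}$. Put $\rho=r/\lambda$ and $\tau=\rho/\sqrt{2\log n}$.

Let $G,\eta_1,\eta_2,\dots$ be independent standard normal vectors in $\mathbb R^{\nu+1}$. For $\sigma>0$ and $\Sigma=\sigma^2\mathbf 1\mathbf 1^\top+\tau^2I$, we may take $L_j^0=\ell(\sigma G+\tau\eta_j)$.

We need two facts. For every $0<\gamma<1$ and every unit vector $w$, with probability tending to one as $n\to\infty$,

$$\max_{j\le n}|\tau\eta_j|\le(1+\gamma)\rho,\qquad\min_{j\le n}|\tau\eta_j-\rho w|\le\gamma\rho+\tau . \tag{B.1}$$

The first holds because $nP\{|\eta_1|^2>2(1+\gamma)^2\log n\}\to0$. For the second, the unit ball centered at $(1-\gamma)\sqrt{2\log n}\,w$ has Gaussian measure $n^{-(1-\gamma)^2+o(1)}$. It therefore contains some $\eta_j$ with probability tending to one.

Condition on $\sigma G=y$, and suppose that $\ell(y)>c$. Since $\ell(y)-\lambda\rho>a$, the first part of (B.1) gives $\min_jL_j^0\ge a$ with probability tending to one. The same holds for the event $\max_jL_j^0\ge b$ in each of the following two cases.

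* If $|y^\perp|>\rho$, take $w=(1,-\kappa y^\perp/|y^\perp|)/\lambda$. Then $\ell(y+\rho w)=\ell(y)+r>b$, and the second part of (B.1) applies.
* If $\ell(y)>b+r$, the first part of (B.1) applies.

The remaining points lie in $B=\{y:c<\ell(y)\le b+r,\ |y^\perp|\le\rho\}$. This set is bounded and does not depend on σ. By Fatou's lemma,

$$\liminf_{n\to\infty}P(\min_jL_j^0\ge a,\ \max_jL_j^0\ge b)\ge P\{\ell(G)>c/\sigma\}-P(\sigma G\in B).$$

The variable $\ell(G)$ has a continuous positive density $f$, and $P\{\ell(G)>0\}=\alpha$. As $\sigma\to\infty$, the first term on the right is therefore $\alpha+f(0)|c|/\sigma+o(1/\sigma)$. The second is $O(\sigma^{-\nu-1})$, which is $o(1/\sigma)$ because $\nu\ge1$. Choose σ large, and then $n$ large. ∎

## Appendix C: The role of joint normality

**Proposition C.1.** *In the setting of §3.3, suppose the FWER must be controlled for every joint law of the errors $X_j-EX_j$ with standard normal marginals. Then a symmetric, monotone procedure that is stable under duplication can claim superiority only if $\min_jX_j\ge z$.*

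*Proof.* Suppose endpoint $i$ is claimed at $x$, with $a=\min_jx_j<z$. Put $p=\bar\Phi(a)>\alpha$, and choose $n\ge2$ with $p/n\le\bar\Phi(x_i)$.

Let $U$ be uniform on $(0,1)$. For $j=1,\dots,n$, set $U_j=U$ if $U\ge p$, and $U_j=(U+jp/n)\bmod p$ otherwise. Each $U_j$ is uniform, so each $Z_j=\bar\Phi^{-1}(U_j)$ is standard normal.

On the event $\{U<p\}$, all $U_j$ are less than $p$ and the smallest is less than $p/n$. Hence $P(\min_jZ_j\ge a,\ \max_jZ_j\ge x_i)\ge p>\alpha$. After a smallest coordinate of $x$ is duplicated $n-1$ times, this contradicts Lemma 3.2. ∎
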